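\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\odd}{n_{\mathrm{odd}}}

\begin{document}
\title{Ergodic Measures on Train Tracks and Non-orientable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Katok's bound on the number of ergodic measures to all surfaces, orientable or not. On orientable surfaces the bound is attained on every train track that fully carries a lamination. On non-orientable ones we find the exact maximum for each surface, for flows in all strata but one, and for interval exchanges with flips on four or at least six intervals.
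\end{abstract}

\section{Introduction}

A minimal foliation of a surface has finitely many ergodic transverse measures, up to scale. How many it can have depends on the topology, and this paper is about that dependence.

\smallskip
On a closed orientable surface of genus $g$, Katok \cite{Katok} showed that an orientable foliation has at most $g$ ergodic measures; see also Veech \cite{Veech}. Sataev \cite{Sat} attained this bound, and Fickenscher \cite{Fic} attained it in every Rauzy class. For general foliations the maximum is $3g-3$, by Levitt \cite{Lev} and Gabai \cite{Gab}; see also \cite{LM}. Bestvina, Chaika and Hensel \cite{BCH} found the maximum in each stratum. Their examples are built case by case, and they ask whether the same number is reached on an arbitrary train track \cite[Question 1]{BCH}.

Much less is known on non-orientable surfaces, or for the corresponding interval exchanges with flips. There almost every foliation has a compact leaf \cite{Nog,DN}. Linero Bas and Soler L\'opez constructed minimal exchanges with flips that are not uniquely ergodic \cite{LS1}, and recently showed that four intervals are too few for this \cite{LS2}. Katok's argument rests on the fact that the measures span an isotropic subspace. On a non-orientable surface this says nothing, because the whole space in which the measures lie is Lagrangian in the homology of the orientation cover. We show that the measures nevertheless occupy at most half of that space.

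\smallskip
Let $\F$ be a measured foliation on a closed connected surface $S$, with one-pronged singularities allowed. Let $\odd$ be the number of singularities with an odd number of prongs. Let $\epsilon\in\{0,1,2\}$ count how many of the two properties, orientable and co-orientable, $\F$ has. Put
\[ r(\F)=\odd-\chi(S)+\epsilon . \]

\begin{thm}\label{thm:upper}
A minimal measured foliation $\F$ has at most $\frac12 r(\F)$ ergodic measures.
\end{thm}

If $S$ is orientable of genus $g$, this is the bound of \cite{BCH}: it equals $g$ for orientable $\F$ and $g-1+\frac12\odd$ otherwise. If $S$ is the non-orientable surface $N_g$ with $g$ crosscaps, then $r=g-1$ when $\F$ is orientable or co-orientable, and $r=g-2+\odd$ otherwise.

Our second result answers the question of Bestvina, Chaika and Hensel.

\begin{thm}\label{thm:tracks}
Let $\tau$ be a train track on an orientable surface of genus $g$ whose complementary regions are polygons or once-punctured polygons, $\odd$ of them odd. If $\tau$ fully carries a measured lamination, then it fully carries one with exactly $g$ ergodic measures if $\tau$ is orientable, and with exactly $g-1+\frac12\odd$ if it is not.
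\end{thm}

So the bound is attained in every connected component of every stratum. The proof uses no classification of strata or of their components.

Write $N_{g,p}$ for $N_g$ with $p$ punctures. A singularity with $2d+2$ prongs has \emph{order} $d$. The orders of an orientable or co-orientable foliation on $N_g$ form a partition of $g-2$.

\begin{thm}\label{thm:nonor}
\begin{enumerate}
\item If $g+p\geq4$, the largest number of ergodic measures of a filling lamination on $N_{g,p}$ is $\lfloor\frac12(3g-6+2p)\rfloor$.
\item Let $g\geq 4$, and fix a partition of $g-2$ other than $(3)$. There is a minimal orientable foliation on $N_g$ with singularities of these orders, no saddle connections, and exactly $\lfloor\frac12(g-1)\rfloor$ ergodic measures. The same is true for co-orientable foliations.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:flips}
A minimal exchange of $n$ intervals with at least one flip has at most $\lfloor\frac12(n-1)\rfloor$ non-atomic ergodic probability measures. This bound is attained for $n=4$ and for every $n\geq6$.
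\end{cor}

The non-orientable picture is not complete. We do not decide the case $n=5$. For foliations that are neither orientable nor co-orientable, we prove that the bound is attained only in the principal strata.

\subsubsection*{Outline of proof}
Theorem \ref{thm:upper} is proved in Section \ref{sec:upper}. As in \cite{Katok} and \cite[Section 5]{BCH}, we close up leaves that are typical for each measure. The new point is to replace isotropy by integrality. Each measure gets two loops. If the class of the first loop depended linearly on the others and on the measures, its intersection number with the second would lie strictly between $0$ and $1$.

All examples come from one Baire category lemma in Section \ref{sec:realising}, a version of Gabai's approximation by multicurves \cite[Section 9]{Gab}. Part (1) of Theorem \ref{thm:nonor} follows at once. In Section \ref{sec:tracks} we verify the hypothesis of the lemma on an arbitrary track, by destroying one cylinder at a time while keeping the others. This use of deformations that preserve cylinders is in the spirit of Wright \cite{Wri}. In Section \ref{sec:conf} we verify it for Penner's curve systems \cite{Pen} on non-orientable surfaces. Five building blocks and the handle move of \cite{BCH} then give part (2).

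\subsubsection*{Open questions}
\begin{ques}
Is every minimal exchange of five intervals with flips uniquely ergodic? By Corollary \ref{cor:flips} it has at most two ergodic measures.
\end{ques}
\begin{ques}
In which of the remaining strata, and on which train tracks on a non-orientable surface, is the bound of Theorem \ref{thm:upper} attained?
\end{ques}

\section{Upper Bounds}\label{sec:upper}

We call $\F$ \emph{minimal} if it has no closed leaves and every infinite half-leaf is dense. Saddle connections are allowed. Transverse measures are non-atomic, and by minimality they have full support.

Let $X\to S$ be the four-fold branched cover whose points over a regular point are the choices of an orientation and a co-orientation of $\F$ there. Then $X$ is a closed oriented surface, possibly disconnected, and the lifted foliation is oriented and co-oriented. The deck group is $\Gamma=\{\pm1\}^2$. Let $t,\nu:\Gamma\to\{\pm1\}$ be its actions on the orientation and on the co-orientation, and set
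\[ H=\{x\in H_1(X;\R): \gamma x=t(\gamma)x\text{ for all }\gamma\in\Gamma\}. \]

\begin{lemma}\label{lem:dim}
$\dim H=r(\F)$.
\end{lemma}
\begin{proof}
Triangulate $S$ with the singularities among the vertices. The $t$-eigenspace of the chain complex of $X$ has one generator for each cell of $S$ other than the odd singularities. So its Euler characteristic is $\chi(S)-\odd$. Its homology in degree $0$ is $\R$ if $\F$ is orientable and vanishes otherwise. Since $\Gamma$ acts on the orientation of $X$ by $t\nu$, its homology in degree $2$ is $\R$ if $\F$ is co-orientable and vanishes otherwise.
\end{proof}

A transverse measure $\mu$ lifts to a $\Gamma$-invariant measure $\tilde\mu$, which has an asymptotic cycle $[\mu]\in H$. For a closed curve $b$ in $X$, the intersection number $[\mu]\cdot b$ is the signed $\tilde\mu$-measure of $b$. For a closed curve $a$ in $X$ we put
\[ \bar a=\sum_{\gamma\in\Gamma}t(\gamma)\,\gamma[a]\in H. \]
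This is an integral class.

Let $\mu_1,\dots,\mu_k$ be distinct ergodic measures. Fix a transverse arc $I$ in $S$ and normalise so that $\mu_i(I)=1$.

\begin{lemma}\label{lem:loops}
For every small $\delta>0$ there are closed curves $a_i,b_i$ in $X$ and numbers $h_i,e_i>0$, for $1\leq i\leq k$, such that as $\delta\to0$:
\begin{enumerate}
\item $\bar a_i/h_i\to[\mu_i]$;
\item $[\mu_i]\cdot b_i=\pm e_i$, and $[\mu_j]\cdot b_i=o(e_i)$ for $j\neq i$;
\item $\bar a_j\cdot b_i=0$ for $j\neq i$;
\item $h_ie_i\leq\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tildes denote preimages in $X$. Thus $\tilde I$ consists of four arcs, which we call sheets. Let $T:\tilde I\to\tilde I$ be the first return map. It preserves each $\tilde\mu_i$.

\smallskip\noindent{\bf Step 1: good points.}
For $y\in\tilde I$, let $\ell(y,h)$ be the leaf segment from $y$ to $T^hy$, made into a cycle by adding paths of bounded length. By Birkhoff's theorem $[\ell(y,h)]/h$ converges $\tilde\mu_i$-almost everywhere to a $T$-invariant function $B(y)$ with integral $[\mu_i]$. Forward and backward averages agree almost everywhere, so $B(\gamma y)=t(\gamma)\gamma B(y)$. The sum $\sum_\gamma B(\gamma y)$ is a function on $I$ that is constant along leaves of $\F$. By ergodicity it equals its mean, which is $[\mu_i]$. Hence for $\mu_i$-almost every $x\in I$ and each lift $y$ of $x$,
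\begin{equation}\label{eq:birkhoff}
\overline{\ell(y,h)}\,/\,h\to[\mu_i]\qquad(h\to\infty).
\end{equation}
The measures are mutually singular. So for $\mu_i$-almost every $x$ and all $j\neq i$,
\begin{equation}\label{eq:density}
\mu_j(J)/\mu_i(J)\to0\quad\text{as the closed interval $J\ni x$ shrinks to $x$.}
\end{equation}
By Egorov's theorem there is a set $G_i\subset I$ with $\mu_i(G_i)>0$ on which both limits are uniform. We may assume that the $G_i$ lie on pairwise disjoint sets of nonsingular leaves.

Choose a $\mu_i$-density point $x_i\in G_i$ of $G_i$, and an interval $J_i\ni x_i$ with $\mu_i(J_i)=\delta$. For small $\delta$ these intervals are disjoint, and
\begin{equation}\label{eq:small}
\mu_i(J_i\setminus G_i)=o(\delta),\qquad \mu_i(J_j)=o(\delta)\quad(j\neq i).
\end{equation}

\smallskip\noindent{\bf Step 2: a good orbit.}
Let $R$ be the first return map of $T$ to $\tilde J=\bigcup_j\tilde J_j$. It preserves the restriction of $\tilde\mu_i$. By \eqref{eq:small}, the points $y\in\tilde J$ for which one of $y,Ry,\dots,R^{128}y$ lies outside $\tilde J_i\cap\tilde G_i$ have $\tilde\mu_i$-measure $o(\delta)$. The return time to $\tilde J$ has integral at most $\tilde\mu_i(\tilde I)=4$. So the points whose first four returns take more than $16/\delta$ steps of $T$ have measure at most $\delta$. As $\tilde\mu_i(\tilde J_i)=4\delta$, some $y\in\tilde J_i$ lies in neither set.

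\smallskip\noindent{\bf Step 3: the loops.}
Two of $y,\dots,R^4y$ lie on the same sheet. Close up the leaf segment between them inside $\tilde J_i$ to get $a_i$, and let $h_i\leq16/\delta$ be its length in steps of $T$. The leaf of $x_i$ is nonsingular and not closed, so $h_i\to\infty$. Now \eqref{eq:birkhoff} gives (1).

At least $33$ of $y,\dots,R^{128}y$ lie on one sheet. Two of them bound an interval whose projection $K_i$ satisfies $e_i:=\mu_i(K_i)\leq\delta/32$. The two points are distinct, so $e_i>0$. Close up the leaf segment between them by this interval to get $b_i$. Then (4) holds. Also $[\mu_j]\cdot b_i=\pm\mu_j(K_i)$, and $K_i$ has an endpoint in $G_i$, so \eqref{eq:density} gives (2).

Finally, the projections of $a_i$ and $b_i$ to $S$ lie in the union of $J_i$ and a leaf segment that passes through $G_i$ and misses every other $J_j$. These sets are disjoint for different $i$, which gives (3).
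\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By (2), the matrix $([\mu_j]\cdot b_i/e_i)$ is invertible for small $\delta$. So the classes $[\mu_j]$ are linearly independent. We claim that for small $\delta$ the $2k$ classes $[\mu_j],\bar a_j$ are independent as well. Lemma \ref{lem:dim} then gives $2k\leq r(\F)$.

Otherwise, along a sequence $\delta\to0$ there are relations
\[ \sum_j c_j\bar a_j=\sum_j d_j[\mu_j] \]
with some $c_j\neq0$. Scale so that $\max_j|c_j|h_j=1$, and let the maximum occur at $j=i$. By (1) and the independence of the $[\mu_j]$, we have $d_j=c_jh_j+o(1)$ for all $j$. Intersect both sides with $b_i$. By (2) and (3),
\[ |c_i|\,|\bar a_i\cdot b_i|=e_i(1+o(1)),\qquad\text{so}\qquad |\bar a_i\cdot b_i|=h_ie_i(1+o(1)). \]
By (4), the integer $|\bar a_i\cdot b_i|$ lies strictly between $0$ and $1$ for small $\delta$. This is absurd.
\end{proof}

\section{Realising Measures}\label{sec:realising}

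In this section $S$ is a hyperbolic surface of finite type, orientable or not. Curves are simple closed geodesics. Two laminations \emph{cross} if their intersection number is positive. A measured lamination is \emph{filling} if it crosses every curve, one-sided curves included. It is then minimal, and its complementary regions are ideal polygons or once-punctured ideal polygons. Collapsing each $m$-gon to a point with $m$ prongs gives a minimal foliation without saddle connections on the closed-up surface, with the same transverse measures.

We will repeatedly use the following fact. If $a$ is two-sided, $D_a$ is a Dehn twist about $a$ in either direction, and $b$ crosses $a$, then
\begin{equation}\label{eq:twist}
D_a^n b\to a\quad\text{in $\PML$.}
\end{equation}
On a non-orientable surface this follows by lifting to the orientation cover.

\begin{lemma}\label{lem:baire}
Let $\A$ be a nonempty set of $k$-tuples of distinct, pairwise disjoint, two-sided curves. Suppose that for every curve $c$, every element of $\A$ is a limit in $\PML^k$ of elements of $\A$ that cross $c$. Then there is a filling lamination with at least $k$ ergodic measures. If all curves occurring in $\A$ are carried by a train track $\tau$, then so is this lamination.
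\end{lemma}
\begin{proof}
Let $K$ be the closure of $\A$ in $\PML^k$. For each curve $c$, the tuples in $K$ with an entry that crosses $c$ form an open dense set. By Baire's theorem, the tuples $(\lambda_1,\dots,\lambda_k)\in K$ that cross every curve are dense. The entries of an element of $\A$ are linearly independent as geodesic currents, and independence is an open condition. So we may choose such a tuple with independent entries.

By continuity the $\lambda_i$ do not cross each other. Hence $\lambda=\sum\lambda_i$ is a measured lamination. It is filling, and its support carries $k$ independent measures. The last claim holds because $\lambda$ is a limit of weighted multicurves carried by $\tau$.
\end{proof}

A lamination is \emph{fully carried} by $\tau$ if it is carried and the complementary regions of the two correspond bijectively, with the same numbers of cusps and punctures. The next lemma controls the stratum once we have punctured every region.

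\begin{lemma}\label{lem:fully}
If every complementary region of $\tau$ is a once-punctured polygon, then every filling lamination carried by $\tau$ is fully carried.
\end{lemma}
\begin{proof}
The index of a region is its Euler characteristic minus half its number of cusps. Put the lamination in a tie neighbourhood of $\tau$. Each of its complementary regions $P$ consists of regions of $\tau$ and of pieces foliated by ties. So the index of $P$ is the sum of the indices of the regions of $\tau$ in it. This index is negative, so $P$ contains a region of $\tau$. As $P$ has at most one puncture, it contains exactly one. The two regions are once-punctured polygons of equal index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonor}(1)]
Put $k=\lfloor\frac12(3g-6+2p)\rfloor$. The prong numbers of a filling lamination satisfy $\sum(m_i-2)=2g-4$, and at most $p$ of them equal $1$. So $\odd\leq 2g-4+2p$. It follows that $r\leq3g-6+2p$; when $\epsilon=1$ this is because $r=g-1$ and $g+p\geq4$. Theorem \ref{thm:upper} gives the upper bound.

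For the lower bound we first choose a multicurve $P=(a_1,\dots,a_k)$. The pants decompositions below have $g+p-2\geq2$ pairs of pants.

If $g$ is even, take a pants decomposition of the orientable surface of genus $g/2$ with $p$ punctures, in which some nonseparating curve bounds two different pairs of pants. Cut along this curve and reglue with the opposite orientation. The result is $N_{g,p}$ with $k$ two-sided curves.

If $g$ is odd, take a pants decomposition of the orientable surface of genus $(g-1)/2$ with $p$ punctures and one boundary component. Glue a M\"obius band to the boundary, and keep only the $k$ interior curves.

Let $Y_j$ be the component containing $a_j$ of the surface cut along the other $a_i$. It is a one-holed torus, a four-holed sphere or a three-holed projective plane. In each case $Y_j$ is filled by two-sided curves that cross $a_j$. This is clear in the first two cases. In the third, call the holes $x,y,z$, with $a_j$ enclosing $y$ and $z$. The holes $x$ and $y$ cut a projective line into two arcs. The two curves that enclose these arcs cross $a_j$ and fill $Y_j$.

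Let $\A$ be the orbit of $P$ under the mapping class group. It is enough to check the hypothesis of Lemma \ref{lem:baire} at $P$. A curve $c$ that does not cross $P$ is an essential curve in some $Y_j$. Choose a two-sided curve $b\subset Y_j$ that crosses both $a_j$ and $c$. By \eqref{eq:twist}, $D_b^m a_j$ crosses $a_j$ and $c$ for some large $m$. The tuples $D_{a_j}^nD_b^m(P)$ then converge to $P$. They cross $c$, because $D_{a_j}$ fixes $c$.
\end{proof}

\section{Train Tracks}\label{sec:tracks}

In this section we prove Theorem \ref{thm:tracks}. Let $k$ be the number in its statement. Add a puncture to every unpunctured region of $\tau$. This does not affect fully carried laminations or their transverse measures, so $\tau$ carries a filling lamination $\lambda_0$ on the punctured surface. By Theorem \ref{thm:upper} and Lemma \ref{lem:fully}, it suffices to find a filling lamination carried by $\tau$ with at least $k$ ergodic measures.

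We may assume that $\tau$ is trivalent. Let $W$ be the space of real solutions of the switch equations, $V\subset W$ the cone of carried laminations, and $V^\circ$ its interior. The Thurston form on $W$ is
\[ \Omega(u,v)=\tfrac12\sum\bigl(u(e)v(e')-u(e')v(e)\bigr), \]
where the sum is over the switches and $e,e'$ are the right and left small half-branches. We use three standard facts.
\begin{itemize}
\item The rank of $\Omega$ is $2k$; see \cite[Theorem 26]{BW} and \cite[Section 2]{BCH}.
\item If $u,v\in V$ do not cross, then $\Omega(u,v)=0$.
\item For every curve $c$, the intersection number $i(\cdot,c)$ is convex on $V$. Indeed, for carried multicurves $u$ and $v$, the multicurve $u+v$ is obtained by resolving the crossings of $u\cup v$.
\end{itemize}

\begin{lemma}\label{lem:dense}
We may assume that filling laminations are dense in $V$.
\end{lemma}
\begin{proof}
Realise $\lambda_0$ as the vertical foliation of a quadratic differential \cite{HM}. Decompose it into zippered rectangles over a short horizontal segment \cite{Vee82,BL}. This gives a track that fully carries $\lambda_0$ and is obtained from $\tau$ by splitting and shifting. Replace $\tau$ by it.

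The widths of the rectangles can now be changed to any point of $V^\circ$ without changing the heights or the zippers, and they are the real parts of period coordinates. A vertical saddle connection has nonzero holonomy, so it imposes a nontrivial linear equation on the widths. There are countably many such equations, and away from them the lamination is filling.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $u\in V^\circ$ be rational, and let $u'$ be close enough to $u$. Let $a$ be a closed leaf of $u$.
\begin{enumerate}
\item If $\Omega(a,u')=0$, then $a$ is a closed leaf of $u'$.
\item If $\Omega(a,u')\neq0$, there is a twist $D_a$ about $a$, in one of the two directions, with the following property. If $\phi$ is any product of nonnegative powers of such twists, for various $a$, then $\phi(u')\in V^\circ$. Moreover $\phi$ changes the weights of each component of $u'$ by adding multiples of closed leaves of $u$.
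\end{enumerate}
\end{lemma}
\begin{proof}
View $u$ as a union of foliated rectangles, one for each branch. The leaf $a$ is the core of a cylinder. For $u'$ near $u$, an interval of leaves of nearly the same width still follows the train path $a$ once around. Each time this path passes a switch, the middle line of the rectangle moves sideways by half the weight of the small half-branch that is not used. Summing these contributions shows that the return map is a translation by $\pm\Omega(a,u')$. This proves (1).

If the translation is nonzero, the leaves of $u'$ cross an annulus with core $a$. They all spiral the same way and follow $a$ at least once. Let $D_a$ twist in the direction of this spiralling. It makes each crossing leaf follow $a$ once more. The annuli for different closed leaves are disjoint, and (2) follows.
\end{proof}

A \emph{system} is a tuple $A=(a_1,\dots,a_l)$ of closed leaves of some $u\in V^\circ$ whose weights are linearly independent in $W/\ker\Omega$. We say that $u$ \emph{supports} $A$. Let $A^\perp$ be the $\Omega$-orthogonal of $A$ in $W$. It is a rational subspace containing $u$. The proof of Lemma \ref{lem:perturb}(1) applies to any $u$ that has $a$ as a leaf, so all points of $A^\perp$ near $u$ support $A$. In particular, we may take $u$ rational.

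\begin{lemma}\label{lem:system}
There is a system of $k$ curves.
\end{lemma}
\begin{proof}
Let $A$ be a system with the largest possible number $l$ of curves, supported by $u$. A rational point of $A^\perp$ near $u$ is a weighted multicurve containing $A$. By maximality all its components lie in $\operatorname{span}A+\ker\Omega$. Such points span $A^\perp$, so $A^\perp=\operatorname{span}A+\ker\Omega$. Comparing dimensions in $W/\ker\Omega$ gives $2k-l=l$.
\end{proof}

Let $\A$ be the set of systems of $k$ curves. Theorem \ref{thm:tracks} follows from Lemma \ref{lem:baire} and the next proposition.

\begin{prop}
For every curve $c$, every $A\in\A$ is a limit of elements of $\A$ that cross $c$.
\end{prop}
\begin{proof}
Let $A=(a_1,\dots,a_k)$ be supported by a rational point $u$. We may assume that $A$ does not cross $c$. Put
\[ E_j=\{v\in W:\Omega(a_i,v)=0\text{ for all }i\neq j\}. \]
These subspaces contain $u$ and together span $W$. The functional $\Omega(a_j,\cdot)$ is nonzero on $E_j$.

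\smallskip\noindent{\bf Step 1: replacing one curve.}
Let $u'\in E_j$ be rational and close to $u$, with $\Omega(a_j,u')\neq0$. By Lemma \ref{lem:perturb} the curves $a_i$, $i\neq j$, are leaves of $u'$. Some other leaf $b$ of $u'$ has $\Omega(a_j,b)\neq0$. It is disjoint from those $a_i$, so $b\in E_j$.

Let $\phi$ be any product as in Lemma \ref{lem:perturb}(2), and let $A_n$ be obtained from $A$ by replacing $a_j$ with $D_{a_j}^n\phi(b)$. All the twists involved fix the curves of $A$. So $A_n$ consists of leaves of $D_{a_j}^n\phi(u')\in V^\circ$. The new curve has nonzero pairing $\Omega(a_j,b)$ with $a_j$, while the other $a_i$ pair trivially with $a_j$. Hence $A_n\in\A$. By \eqref{eq:twist}, $A_n\to A$.

\smallskip\noindent{\bf Step 2: making $u$ cross $c$.}
Suppose that $u$ lies in $Z=\{v\in V:i(v,c)=0\}$. This set is closed and convex, and it has empty interior by Lemma \ref{lem:dense}. The $E_j$ span $W$, so for some $j$ the set $Z$ contains no neighbourhood of $u$ in $E_j$. We can therefore apply Step 1 with $u'\notin Z$ and $\phi$ the identity. As $D_{a_j}$ fixes $c$, each $A_n$ is supported by a rational point that crosses $c$. It is enough to prove the proposition for the $A_n$. So we may assume that $u$ crosses $c$, and still that $A$ does not.

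\smallskip\noindent{\bf Step 3: making $A$ cross $c$.}
Now some closed leaf $e$ of $u$ crosses $c$. It lies in $A^\perp=\operatorname{span}A+\ker\Omega$. It does not lie in $\ker\Omega$, for otherwise it would be a leaf of every lamination near $u$, contrary to Lemma \ref{lem:dense}. So $e\equiv\sum x_ia_i$ modulo $\ker\Omega$, with some $x_j\neq0$. On $E_j$ we have
\[ \Omega(e,\cdot)=x_j\,\Omega(a_j,\cdot). \]
Choose $u'$ and $b$ as in Step 1 for this $j$. Then $\Omega(e,u')\neq0$, so $D_e$ is one of the twists of Lemma \ref{lem:perturb}(2). Also $\Omega(e,b)\neq0$, so $b$ crosses $e$. By \eqref{eq:twist}, $D_e^mb$ crosses $c$ for large $m$. Take $\phi=D_e^m$. Since $D_{a_j}$ fixes $c$, all the systems $A_n$ cross $c$.
\end{proof}

\section{Configurations on Non-orientable Surfaces}\label{sec:conf}

On a non-orientable surface a perturbation can create a one-sided closed leaf, which then persists. So in place of the argument of Section \ref{sec:tracks} we use explicit collections of curves.

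A \emph{configuration} on a closed connected surface is a finite collection of at least two two-sided simple closed curves in general position, whose complementary regions are disks. Each curve has an orientation and a co-orientation. We require that at every crossing each curve runs in the direction of the co-orientation of the other. The co-orientation of a curve points to its \emph{positive} side.

The annulus around each curve is thus oriented, and the two orientations disagree at every crossing. So these are curve systems of Penner's type \cite{Pen}; see also \cite{LiS}. If three of the curves cross pairwise, the surface is non-orientable.

Follow the boundary of a region, starting forward along the positive side of a curve. At successive corners we continue forward on a negative side, backward on a negative side, backward on a positive side, and again forward on a positive side. So the number of corners is $4(d+1)$ for some $d\geq0$, which we call the \emph{order} of the region.

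A \emph{position} is a $k$-tuple of distinct, pairwise disjoint curves of the configuration. A \emph{slide} replaces one curve of a position by a curve that crosses it and is disjoint from the others. Slides are reversible. The configuration is \emph{$k$-mobile} if there is a position from which slides can reach positions containing any given curve. We fix such a position and speak of \emph{reachable} positions.

\begin{prop}\label{prop:mobile}
A surface with a $k$-mobile configuration has a minimal orientable foliation with no saddle connections and at least $k$ ergodic measures, whose singularities have the orders of the regions of positive order. It also has a co-orientable foliation with these properties.
\end{prop}
\begin{proof}
Puncture every region. The curves are then essential, pairwise non-isotopic and in minimal position, and they fill. Smooth each crossing in the way that respects the orientations. We get an oriented track $\tau$ carrying all the curves. A region of order $d$ becomes a once-punctured polygon with $2d+2$ cusps.

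For a curve $u$ of the configuration, let $D_u$ be the twist that drags arcs crossing from the negative to the positive side once forward around $u$. A path in $\tau$ that meets $u$ arrives from the negative side, follows $u$ forward, and leaves on the positive side. So $D_u$ takes carried curves to carried curves. Let $\A$ be the set of tuples $\phi(P)$, where $P$ is a reachable position and $\phi$ is a product of nonnegative powers of the $D_u$. All curves occurring in $\A$ are carried by $\tau$.

Let $\phi(P)\in\A$, and let $c$ be a curve that does not cross it. Then $c'=\phi^{-1}(c)$ crosses some curve of the configuration. Take a shortest sequence of slides $P=P_0,P_1,\dots,P_l$ such that $P_l$ crosses $c'$. Let $u_s$ be the curve removed at step $s$. It does not cross $c'$. By \eqref{eq:twist}, $D_{u_s}^n(P_s)\to P_{s-1}$. So if $n_1,n_2,\dots,n_l$ are chosen large enough in turn, the tuple
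\[ \phi\, D_{u_1}^{n_1}\cdots D_{u_l}^{n_l}(P_l)\in\A \]
is as close to $\phi(P)$ as we wish. It crosses $c$, since all these twists fix $c'$.

Lemmas \ref{lem:baire} and \ref{lem:fully} now give a filling lamination with at least $k$ ergodic measures, fully carried by $\tau$. Pass to the corresponding foliation of the closed surface. Regions of order $0$ become regular points.

The opposite smoothing gives a co-oriented track with the same numbers of cusps. The same proof applies to it with the twists $D_u^{-1}$.
\end{proof}

\subsection{Building blocks}
A configuration can be specified by numbering the crossings and listing them in cyclic order along each curve. The surface is recovered by plumbing annuli and capping off the boundary with disks.

To find the regions, write $u_i$ for crossing $i$ regarded as a point of the curve $u$. Let $F$ move forward to the next crossing and then switch to the other curve through it. Let $B$ do the same, moving backward. By the description of the boundary above, a region of order $d$ corresponds to two cycles of length $d+1$ of the permutation $\pi=B^2F^2$, one for each direction in which its boundary can be traversed.

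\begin{lemma}\label{lem:blocks}
The following configurations lie on non-orientable surfaces, are $k$-mobile, and have regions of the stated orders.
\[
\begin{array}{c|c|l|l}
\text{orders}&k&\text{curves}&\text{cycles of }\pi\\ \hline
(2)&1&u=(12),\ v=(23),\ w=(31)&(u_1v_2w_3)(u_2w_1v_3)\\[2pt]
(1,1)&1&u=(123),\ v=(124),\ w=(34)&(u_1v_2)(u_2v_1)(u_3w_4)(v_4w_3)\\[2pt]
(2,1)&2&u=(135),\ v=(245),\ w=(34),&(u_3u_5w_4)(v_4v_5w_3)\\
&&a=(1),\ b=(2)&(a_1b_2)(u_1v_2)\\[2pt]
(1,1,1)&2&u=(1356),\ v=(2456),\ w=(34),&(u_3w_4)(v_4w_3)(u_5u_6)(v_5v_6)\\
&&a=(1),\ b=(2)&(a_1b_2)(u_1v_2)\\[2pt]
(5)&3&u=(145),\ v=(256),\ w=(364),&(a_1u_5b_2v_6c_3w_4)\\
&&a=(1),\ b=(2),\ c=(3)&(u_1u_4w_3w_6v_2v_5)
\end{array}
\]
\end{lemma}
\begin{proof}
The last column is a direct computation, and it gives the orders. In each case $u,v,w$ cross pairwise, so the surface is non-orientable. Every configuration is $1$-mobile, because the union of its curves is connected. In the third and fourth rows, start from $(a,b)$ and slide to $(a,v)$, or to $(u,b)$ and then $(w,b)$. In the last row, start from $(a,b,c)$ and slide to $(u,b,c)$, $(a,v,c)$ or $(a,b,w)$.
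\end{proof}

\subsection{Adding handles}
The next move is the one used in \cite[Section 3]{BCH}. We check that it is compatible with slides. In lists of orders we omit zeros.

\begin{lemma}\label{lem:handle}
Suppose $N_g$ has a $k$-mobile configuration with orders $(d_1,\dots,d_s)$, in which some curve has at least two crossings. Then $N_{g+2}$ has $(k+1)$-mobile configurations with orders
\[ (d_1+2,d_2,\dots,d_s),\qquad (d_1,\dots,d_s,2)\qquad\text{and}\qquad(d_1,\dots,d_s,1,1). \]
\end{lemma}
\begin{proof}
First, we may add a parallel copy $u'$ of any curve $u$. This creates one region of order $0$ for each crossing on $u$ and changes no other order. It also preserves mobility. Indeed, $u$ takes part in some slide between reachable positions $Q\cup\{u\}$ and $Q\cup\{w\}$. Otherwise it would belong to every reachable position, and the curves crossing it would never be reached. From $Q\cup\{w\}$ we can slide to $Q\cup\{u'\}$.

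Now let $\beta$ be an arc running alongside a subarc of a curve $u$, on one side of it, and passing at least one crossing. Remove a small disk at each end of $\beta$. Glue the two boundary circles together so that $\beta$ closes up to a two-sided curve $b$, and let $a$ be the glued circle. Orient and co-orient $b$ like $u$. The curve $a$ has a single crossing, which determines its orientation and co-orientation. The result is a configuration on $N_{g+2}$.

Where $\beta$ passes through a region it cuts off a region of order $0$ and leaves the order unchanged. Each end of $\beta$ adds four corners to the region that contains it, and so raises its order by $1$.

Adjoin $a$ to every reachable position. All old slides remain possible, since $a$ crosses only $b$. Every old curve that crosses $b$ also crosses $u$. So from a position containing $u$ we can slide $a$ to $b$. The new configuration is therefore $(k+1)$-mobile.

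It remains to choose $\beta$. If it runs almost once around $u$, with both ends in a given region adjacent to $u$, the order of that region goes up by $2$. This gives the first list. Applied to a region of order $0$ between two parallel curves, it gives the second. For the third, double a curve with at least two crossings, and let $\beta$ join two adjacent regions between the two copies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonor}(2)]
By Proposition \ref{prop:mobile} and Theorem \ref{thm:upper}, it suffices to realise each partition of $g-2\geq2$, other than $(3)$, by a $\lfloor\frac12(g-1)\rfloor$-mobile configuration on $N_g$. Lemma \ref{lem:blocks} does this for $g=4$, for $g=5$, and for the partition $(5)$.

For any other partition, subtract $2$ from the largest part if that part is at least $2$, and otherwise delete two parts equal to $1$. The result is a partition of $g-4\geq2$. It is not $(3)$, since only $(5)$ reduces to $(3)$ under this rule. Induction and Lemma \ref{lem:handle} finish the proof.
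\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flips}]
Suspend the exchange by attaching $n$ foliated bands to the interval, with a half twist for each flip. This is a non-orientable surface with boundary, of Euler characteristic $1-n$. Collapsing each boundary component to a point gives a minimal orientable foliation on $N_g$ with $g\leq n$. Its transverse measures are the non-atomic invariant measures of the exchange. Theorem \ref{thm:upper} gives the bound.

For $n=4$ or $n\geq6$, take the orientable foliation on $N_n$ given by Theorem \ref{thm:nonor}(2) for the partition $(n-2)$. Its only singularity has $n-1$ incoming separatrices. So the first return map to a transversal with suitably chosen endpoints on separatrices is a minimal exchange of $n$ intervals. It has $\lfloor\frac12(n-1)\rfloor$ ergodic measures, and it has a flip because $N_n$ is non-orientable.
\end{proof}

\end{document}
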